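\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\Vi}{V_{\mathrm{in}}}
\newcommand{\Vo}{V_{\mathrm{out}}}
\newcommand{\xo}{\vec x^{\,\circ}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\textbf{Exact asymptotics and the critical window of higher moments
for the SHE in dimension $d\geq3$}}
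\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $N$-th mixed moments, $N\ge3$, of the stochastic heat equation (SHE) in
dimension $d\geq3$ with noise mollified at scale $\eps$. Wang proved an exponential
lower bound for these moments above a spectral threshold. We obtain three results.
(1) We find their exact asymptotics as $\eps\to0$ for every coupling constant $\beta$,
which may depend on $\eps$. For fixed $\beta$ and distinct points, they converge to
the product of heat flows if $\beta\le\beta_{L^N}$, the critical point included, and
diverge exponentially otherwise.
(2) The transition takes place at distance of order $\eps^2\log(1/\eps)$ above
$\beta_{L^N}$, where the moments pass from the heat flow to infinity at an explicit
time. Thus, unlike in two dimensions, no tuning of $\beta$ gives a nontrivial finite
limit on a time interval.
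(3) The constants $\beta_{L^N}$ equal the spectral thresholds and decrease strictly,
as Wang conjectured, and
$\beta_{L^N}^2-\beta_{L^{N+1}}^2\sim\alpha^2N^{-2}$ for a Hartree constant $\alpha$.
The mollifier need not be symmetric or decreasing.

\medskip\noindent
\textsl{Keywords}: stochastic heat equation; directed polymers; higher moments;
critical window; many-body Schr\"odinger operators.

\noindent\textsl{Mathematics Subject Classification}: 60H15, 60K37, 82D60, 81V70.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background.}
The stochastic heat equation
$\partial_t\mathscr U=\frac12\Delta\mathscr U+\beta\mathscr U\xi$, driven by a
space-time white noise $\xi$, has no classical meaning when $d\ge2$. For $d\ge3$ one
smooths the noise at a spatial scale $\eps$ and weakens it by the factor
$\eps^{(d-2)/2}$. In weak disorder, spatial averages of the solution then converge to
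the heat flow \cite{MSZ,CNN}. Moments are more delicate, because they feel rare high
peaks. In two dimensions, a critical tuning of the coupling makes the mixed moments
converge to nontrivial limits described by the delta-Bose gas \cite{CSZ,GQT,Chen}.
Wang \cite{W} found that for $d\ge3$ the higher mixed moments can blow up while the
second moment stays bounded. Our aim is to determine their exact behavior.

\subsection{Mollified stochastic heat equation.}
Fix $d\geq3$ and nonzero functions $\phi\in C_c^\infty(\R^d;\R_+)$ and
$U_0\in C_b(\R^d;\R_+)$. Put $\phi_\eps=\eps^{-d}\phi(\cdot/\eps)$ and
$R(x)=\int\phi(x+z)\phi(z)\,dz$. The function $R$ is smooth, even, nonnegative and
positive definite, and it vanishes outside a ball $B(0,r_0)$. Let $\mathscr U_\eps$
solve the It\^o equation
\[
\partial_t\mathscr U_\eps=\tfrac12\Delta\mathscr U_\eps
+\beta\eps^{(d-2)/2}\,\mathscr U_\eps\,(\phi_\eps*\xi),\qquad
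\mathscr U_\eps(\cdot,0)=U_0 .
\]
For $\vec x=(x_1,\dots,x_N)\in\R^{Nd}$ let
$V(\vec x)=V_N(\vec x)=\sum_{i<j}R(x_i-x_j)$. The Feynman--Kac formula for the mixed
moments (see \cite[Section 3.1]{W}) reads, with $T=t\eps^{-2}$,
\begin{equation}\label{FK}
\cQ^{\beta,N}_{\eps;t}(\vec x):=\E\prod_{i=1}^N\mathscr U_\eps(x_i,t)
=\mathbf E_{\vec x/\eps}\Big[\exp\Big(\beta^2\int_0^TV(\vec B_s)\,ds\Big)
\prod_{i=1}^NU_0(\eps B^i_T)\Big],
\end{equation}
where $\vec B$ is a Brownian motion in $\R^{Nd}$. When $\eps=1$ and $U_0\equiv1$, the
variable $\mathscr U_1(x,T)$ has, for every $x$, the law of the partition function
$\cZ_T$ of the continuous directed polymer. Set
\[
m_N(\beta)=\sup_{T>0}\E[\cZ_T^N]
=\mathbf E_{\vec0}\exp\Big(\beta^2\int_0^\infty V_N(\vec B_s)\,ds\Big),\qquad
\beta_{L^N}=\sup\{\beta:m_N(\beta)<\infty\}.
\]
In particular $m_1=1$ and $\beta_{L^1}=\infty$.

The potential depends only on the relative positions. Write
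$\bar x=\frac1N\sum_ix_i$ and $\xo=(x_i-\bar x)_{i\le N}$. Then $\xo$ lies in the
Euclidean space
\[
X=X_N=\Big\{y\in\R^{Nd}:\sum_iy_i=0\Big\},\qquad D:=\dim X=(N-1)d .
\]
Let $\lambda_N(\beta)\ge0$ be the top of the spectrum of $\frac12\Delta+\beta^2V$ on
$L^2(X)$, or equivalently on $L^2(\R^{Nd})$. The spectral threshold of \cite{W} is
$\beta_{N,+}=\inf\{\beta:\lambda_N(\beta)>0\}$.

\subsection{Overview of the main results.}
For symmetric-decreasing $\phi$, the main theorem of \cite{W} (Theorem 2.1 there)
states that
\begin{equation}\label{Wang}
\cQ^{\beta,N}_{\eps;t}(\vec x)\ge C\eps^{Nd-4}e^{a/\eps^2}\quad
\text{for $\beta>\beta_{N,+}$, small $\eps$ and some $a>0$},
\end{equation}
together with a version integrated against test functions. It also states that
$\beta_{2,+}=\beta_{L^2}$, and that $\beta_{L^N}\le\beta_{N,+}<\beta_{L^2}$ for all
$N\ge N_0$. The value $N_0=3$ is obtained there only for $d=3$.

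\paragraph{Part I: Asymptotics of the moments.}
We replace \eqref{Wang} by an asymptotic equivalence and cover all couplings. In
particular, we show that divergence starts exactly above $\beta_{L^N}$ and we identify
the limit at $\beta_{L^N}$. Both questions are raised in \cite[Remark 2.3]{W}. Since
our couplings may depend on $\eps$, we can also locate the transition and rule out an
analogue of the two-dimensional critical limit.

\paragraph{Part II: The critical coupling constants.}
We prove that $\beta_{L^N}=\beta_{N,+}$ and that this sequence decreases strictly. The
second statement is \cite[Conjecture 1.1]{W}, and it gives $N_0=3$ in every dimension.
We also find the asymptotic size of the gaps.

\subsection{Organization of the paper.}
Section~\ref{s:main} contains the statements and a comparison with earlier work, and
Section~\ref{s:outline} outlines the proofs. Sections~\ref{s:above} and~\ref{s:core}
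construct the ground states. Part II is proved in Section~\ref{s:order}, and Part I in
Section~\ref{s:asym}.

\paragraph{List of notations.}
$G_s$ is the heat kernel of $\frac12\Delta$ on $\R^d$, and also the corresponding
operator. On $X$, the heat kernel is $p_s$, the Yukawa potential is
$\cG^\lambda=\int_0^\infty e^{-\lambda s}p_s\,ds$, and $Y$ is a standard Brownian
motion. We write $a\sim b$ if $a/b\to1$, and $a\asymp b$ if $a/b$ stays between two
positive constants. The constants $c,C>0$ may change from line to line.

\section{Main results}\label{s:main}

\subsection{Asymptotics of higher moments.}
Let $N\ge3$, so that $D\ge6$. We shall see that, for $\beta\ge\beta_{L^N}$, the number
$\lambda_N(\beta)$ is a simple eigenvalue on $L^2(X)$. Let $\psi_\beta>0$ be its
eigenfunction with $\|\psi_\beta\|_2=1$. Write $\psi_*=\psi_{\beta_{L^N}}$ and
\[
\kappa=\int_XV\psi_*^2,\qquad \sigma=\beta_{L^N}^2\int_XV\psi_* .
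\]
Both constants are positive and finite, and
\begin{equation}\label{linear}
\lambda_N(\beta)\sim\kappa(\beta^2-\beta_{L^N}^2)\quad\text{as }
\beta\downarrow\beta_{L^N}.
\end{equation}
Given $t>0$ and $\vec x$, let $n_1,n_2,\dots$ be the multiplicities of the distinct
points among $x_1,\dots,x_N$. Put $u_s=G_sU_0$ and
\[
\cM(\beta)=\prod_jm_{n_j}(\beta)\prod_{i=1}^Nu_t(x_i),\qquad
\Theta(s)=G_{s/N}\big(u_{t-s}^N\big)(\bar x)\quad(0\le s\le t).
\]

\begin{theorem}\label{main}
Assume that $d\ge3$ and $N\ge3$. Fix $t>0$ and $\vec x\in\R^{Nd}$, and let
$\beta=\beta(\eps)\to\beta_0\in(0,\infty)$. Then $\cQ=\cQ^{\beta,N}_{\eps;t}(\vec x)$
behaves as follows when $\eps\to0$.
\begin{enumerate}[label=(\roman*)]
\item If $\beta_0<\beta_{L^N}$, then $\cQ\to\cM(\beta_0)$.
\item If $\beta_0=\beta_{L^N}$, then $\cQ\sim\cM(\beta_0)+\cB$ when $\xo\ne0$, and
$\cQ\sim\cB$ when $\xo=0$. Here
\[
\cB=\sigma\,\psi(\xo/\eps)\,\eps^{-2}\int_0^te^{\ell s/\eps^2}\Theta(s)\,ds,\qquad
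(\ell,\psi)=\begin{cases}(\lambda_N(\beta),\psi_\beta),&\beta\ge\beta_{L^N},\\
(\kappa(\beta^2-\beta_{L^N}^2),\psi_*),&\beta<\beta_{L^N}.\end{cases}
\]
\item If $\beta_0>\beta_{L^N}$, then
$\cQ\sim\Theta(t)\,\|\psi_\beta\|_1\,\psi_\beta(\xo/\eps)\,
e^{\lambda_N(\beta)t/\eps^2}$.
\item Suppose that the $x_i$ are distinct, $\beta\ge\beta_{L^N}$ and
$\beta_0<\beta_{L^{N-1}}$. With $\mathbf e=\xo/|\xo|$, the ground state in (ii) and
(iii) satisfies
\[
\psi_\beta(\xo/\eps)\sim A\,\cG^{\lambda_N(\beta)}(\xo/\eps),\qquad
A=\beta_0^2\int_Xe^{\sqrt{2\lambda_N(\beta_0)}\,\mathbf e\cdot z}
V(z)\psi_{\beta_0}(z)\,dz\in(0,\infty).
\]
\end{enumerate}
\end{theorem}

For a fixed coupling this gives the sharp form of \eqref{Wang} and its converse.

\begin{corollary}\label{fixed}
Let $d,N\ge3$, and fix $t,\beta>0$. Write $\lambda=\lambda_N(\beta)$.
\begin{enumerate}[label=(\roman*)]
\item If $\beta\le\beta_{L^N}$, then
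$\cQ^{\beta,N}_{\eps;t}(\vec x)\to\prod_iu_t(x_i)$ whenever the $x_i$ are distinct,
and also in $L^1_{\rm loc}(\R^{Nd})$.
\item If $\beta>\beta_{L^N}$, then
$\log\cQ^{\beta,N}_{\eps;t}(\vec x)=\lambda t\eps^{-2}+O(\eps^{-1})$ locally uniformly
in $\vec x$. For $\varphi\in C_c(\R^{Nd})$,
\[
\eps^{-D}e^{-\lambda t/\eps^2}\ip{\varphi}{\cQ^{\beta,N}_{\eps;t}}\longrightarrow
N^{d/2}\|\psi_\beta\|_1^2\int_{\R^d}\varphi(x,\dots,x)\,G_{t/N}(U_0^N)(x)\,dx .
\]
\item If $\beta_{L^N}<\beta<\beta_{L^{N-1}}$ and the $x_i$ are distinct, then
\[
\cQ^{\beta,N}_{\eps;t}(\vec x)\sim A\,\Theta(t)\|\psi_\beta\|_1
(2\lambda)^{\frac{D-3}4}\Big(\frac{\eps}{2\pi|\xo|}\Big)^{\frac{D-1}2}
\exp\Big(\frac{\lambda t}{\eps^2}-\frac{\sqrt{2\lambda}\,|\xo|}{\eps}\Big).
\]
\end{enumerate}
\end{corollary}

There are two critical windows, one for a single point and one for distinct points.

\begin{corollary}\label{window}
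Let $d,N\ge3$.
\begin{enumerate}[label=(\roman*)]
\item If $\beta^2=\beta_{L^N}^2+\theta\eps^2$ with $\theta\in\R$, then
\[
\eps^2\,\E[\mathscr U_\eps(x,t)^N]\longrightarrow
\sigma\psi_*(0)\int_0^te^{\kappa\theta s}\,G_{s/N}\big(u_{t-s}^N\big)(x)\,ds .
\]
\item Let $\beta(\eps)>0$ be arbitrary. Take a sequence $\eps\to0$ along which
$(\beta^2-\beta_{L^N}^2)_+/(\eps^2\log\frac1\eps)$ has a limit $\theta\in[0,\infty]$.
If the $x_i$ are distinct, then along this sequence
\[
\cQ^{\beta,N}_{\eps;t}(\vec x)\longrightarrow
\begin{cases}\prod_iu_t(x_i),&0<t<t_*,\\ +\infty,&t>t_*,\end{cases}
\qquad t_*=\frac{(N-1)d-4}{\kappa\theta}\in[0,\infty].
\]
\end{enumerate}
\end{corollary}

Every sequence has a subsequence as in (ii). Hence, however the coupling is tuned, a
finite limit other than the heat flow can occur at one time at most.

\subsection{The high-order critical regimes.}
Define the Hartree constant $\alpha$ by
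\[
\alpha^2=\inf\Big\{\frac{\int|\nabla f|^2}{\iint f(x)^2R(x-x')f(x')^2\,dx\,dx'}:
f\in H^1(\R^d;\R),\ \|f\|_2=1\Big\}.
\]

\begin{theorem}\label{order}
Assume that $d\ge3$. For every $N\ge2$,
\begin{equation}\label{strict}
\beta_{L^N}=\beta_{N,+}\qquad\text{and}\qquad\beta_{L^{N+1}}<\beta_{L^N}.
\end{equation}
For every $N\ge3$,
\begin{equation}\label{rec}
(N+2)\big(\beta_{L^N}^2-\beta_{L^{N+1}}^2\big)\ge
(N-2)\big(\beta_{L^{N-1}}^2-\beta_{L^N}^2\big).
\end{equation}
Moreover $0<\alpha<\infty$, and as $N\to\infty$,
\begin{equation}\label{gap}
\beta_{L^N}^2=\frac{\alpha^2}N+O(N^{-2}),\qquad
\beta_{L^N}^2-\beta_{L^{N+1}}^2=\frac{\alpha^2}{N^2}+O(N^{-5/2}).
\end{equation}
\end{theorem}

This sharpens \cite[Theorem 2.2]{W}, which gives $\beta_{L^N}\asymp N^{-1/2}$.

\subsection{Applications to the continuous directed polymer.}
Let $\gamma^*(\beta)=\sup\{\gamma\geq1:\sup_T\E[\cZ_T^\gamma]<\infty\}$.

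\begin{corollary}\label{polymer}
Let $d,N\ge3$. As $T\to\infty$, we have $\E[\cZ_T^N]\sim\sigma\psi_*(0)T$ if
$\beta=\beta_{L^N}$, and
$\E[\cZ_T^N]\sim\|\psi_\beta\|_1\psi_\beta(0)e^{\lambda_N(\beta)T}$ if
$\beta>\beta_{L^N}$. Furthermore,
\[
m_N(\beta)\sim\frac{\sigma\psi_*(0)}{\kappa(\beta_{L^N}^2-\beta^2)}\quad
(\beta\uparrow\beta_{L^N}),\qquad
\gamma^*(\beta)=\frac{\alpha^2}{\beta^2}+O(1)\quad(\beta\downarrow0).
\]
\end{corollary}

\subsection{Related literature and additional comments.}

\paragraph{Lattice models.}
Apart from \cite{W}, the closest results are those of Junk and Lacoin for the polymer
on $\mathbb Z^d$. They show that the thresholds for boundedness and for exponential
growth of the $p$-th moment agree \cite{JL1}, and that this threshold decreases
strictly in the real parameter $p\ge1+2/d$ \cite[Proposition 1.1]{JL2}. For
$p>1+2/d$, $p\neq1+4/d$, they determine up to constants the critical moment and, for
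Gaussian disorder, the near-critical Lyapunov exponent
\cite[Theorems 2.1 and 2.7]{JL2}. Thus \eqref{strict} has a known lattice counterpart,
proved by different methods. Our results are restricted to integer moments. What they
add is the exact constants, the dependence on the points and on the initial datum, the
critical windows, and the gaps \eqref{rec}--\eqref{gap}. The ordering of moment
thresholds for the lattice parabolic Anderson model was studied earlier by Greven and
den Hollander \cite{GdH}.

\paragraph{Homopolymers and many-body quantum systems.}
For a compactly supported potential, such as $V_2$ on $X_2$, critical and near-critical
Feynman--Kac asymptotics are obtained in \cite{CKMV,KMV}. For $N\ge3$ the potential
does not decay along the collision planes, so those results do not apply. The
existence of a zero-energy eigenfunction at the $N$-body threshold, when all
subsystems are subcritical, is due to Gridnev \cite{Gr}; see also \cite{BBV}. We
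construct it again because we need pointwise bounds uniform in the coupling. In
physics the range $\beta_{N,+}<\beta<\beta_{N-1,+}$ is called Borromean, and a lower
bound for the ratio of consecutive thresholds is given in \cite{RF}.

\paragraph{Borrowed ideas.}
The ground state transform of a subcritical operator is used as in Davies and Simon
\cite{DS}. Our three-body trial function is of Jastrow type. The large-$N$ lower bound
treats all particles but one as classical, in the spirit of the L\'evy-Leblond
argument described in \cite{Le}.

\begin{remark}
The proofs give parts (i) and (iii) of Theorem~\ref{main} for $N=2$ as well, and part
(ii) for $N=2$, $d\ge5$. In the remaining cases $N=2$, $d=3,4$, the threshold is a
two-body resonance; see \cite{CKMV}. For $\beta_0\ge\beta_{L^{N-1}}$, part (iii) is
still an exact equivalence, but we do not give an analogue of (iv). The exponential
decay rate of $\psi_\beta$ in that range is described in \cite{CS}.
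\end{remark}

\section{Proof outline}\label{s:outline}

\subsection{Ideas for Theorem \ref{main}.}
Above the threshold, H\"older's inequality for $\cZ_T$ shows that one cluster of $N$
particles has a strictly larger growth rate than any two smaller clusters. This gives
a spectral gap, and part (iii) follows.

The gap closes at the threshold. There we split $V=\Vi+\Vo$, where $\Vi$ acts only
when all $N$ particles are close. Since $\beta_{L^N}<\beta_{L^{N-1}}$, the potential
$\Vo$ is subcritical, and its semigroup satisfies Gaussian bounds. Paths that do not
feel $\Vi$ produce $\cM$. The other paths gather, travel as one cluster until a time
$s$, and then disperse. They produce $\cB$. At the threshold, gathering from distinct
points costs $\eps^{D-2}$ and the choice of $s$ gains $\eps^{-2}$. This explains the
exponent $D-4$ in Corollary~\ref{window}.

\subsection{Ideas for Theorem \ref{order}.}
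A product of three two-body ground states shows that $\beta_{3,+}<\beta_{2,+}$. Given a
trial density for $N$ particles, we add a conditionally independent copy of one
particle. Comparing Fisher informations gives \eqref{rec}, which propagates the strict
inequality to all $N$. The same inequality is an approximate concavity property, which
lets us take differences in the large-$N$ asymptotics.

\section{Ground states above the threshold}\label{s:above}

In all proofs we use the parameter $g=\beta^2$, and write $g_N=\beta_{N,+}^2$,
$\mathbf H^g=\frac12\Delta+gV$, $\lambda=\lambda_N$ and $\psi_g$. In
Sections~\ref{s:above} and~\ref{s:core}, $N\geq2$ is arbitrary. The function $\lambda$
is continuous in $g$, and $\lambda>0$ exactly when $g>g_N$. Also
\begin{equation}\label{var}
g_N=\inf_{f}\frac{\frac12\int|\nabla f|^2}{\int Vf^2}\in(0,\infty).
\end{equation}
Here $f$ ranges over real functions in $C_c^\infty$, or equivalently in $H^1$, on $X$
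or on $\R^{Nd}$. Positivity follows from Hardy's inequality.

The semigroup $P_s=P_s^g=e^{s\mathbf H^g}$ acts on $L^2(X)$ and on bounded functions
by the Feynman--Kac formula. We use three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item The kernel of $P_s$ is symmetric and lies between $p_s(y-z)$ and
$e^{gs\|V\|_\infty}p_s(y-z)$. Thus $P_1:L^2\to L^\infty$ is bounded, locally uniformly
in $g$. The map $g\mapsto P^g_s$ is continuous in the operator norms of $L^2$ and
$L^\infty$.
\item (Perron--Frobenius, \cite[Theorem XIII.44]{RS}.) If $\lambda$ is an eigenvalue,
then it is simple and has a strictly positive eigenfunction.
\item (HVZ theorem, \cite[Chapter 3]{CFKS}.) The top of the essential spectrum of
$\mathbf H^g$ on $L^2(X)$ is $\max_{1\le n<N}(\lambda_n+\lambda_{N-n})$, where
$\lambda_1=0$.
\end{enumerate}
By (F1) and the Gaussian tail bound, if $T\ge2$, $|y|\le T$ and $|F|\le1$, then
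\begin{equation}\label{trunc}
\|F1_{\{|\cdot|\le T^2\}}\|_2\le CT^D,\qquad
|P_T(F1_{\{|\cdot|>T^2\}})(y)|\le Ce^{-T},
\end{equation}
locally uniformly in $g$. Also, \eqref{FK} and H\"older's inequality give
\begin{equation}\label{diag}
\sup_yP_T1(y)=P_T1(0)=\E[\cZ_T^N].
\end{equation}

\begin{lemma}\label{super}
We have $\beta_{L^N}^2\le g_N$. For $g>g_N$, the number $\lambda$ is an isolated simple
eigenvalue, and $g\mapsto\psi_g$ is continuous in $L^2$ and in $L^\infty$. Locally
uniformly in $g>g_N$,
\begin{gather}
\|e^{-\lambda s}P_sf-\ip{\psi_g}f\psi_g\|_\infty\le Ce^{-cs}\|f\|_2\qquad(s\ge1),
\label{spgap}\\
ce^{-C|y|}\le\psi_g(y)\le Ce^{-c|y|}.\label{expdecay}
\end{gather}
\end{lemma}

\begin{proof}
The Schur test and \eqref{diag} give
$e^{\lambda T}=\|P_T\|_{L^2\to L^2}\le\E[\cZ_T^N]$. Hence $\beta_{L^N}^2\le g_N$.
Conversely, \eqref{trunc} and (F1) give $\E[\cZ_T^N]\le CT^De^{\lambda T}$ for $T\ge2$.
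So $\lambda_n=\lim_TT^{-1}\log\E[\cZ_T^n]$ for every $n\ge1$. Since $\E\cZ_T=1$,
H\"older's inequality yields $\lambda_n\le\frac{n-1}{N-1}\lambda_N$ for $n\le N$.
Therefore
\[
\lambda_n+\lambda_{N-n}\le\tfrac{N-2}{N-1}\,\lambda_N<\lambda_N
\qquad(1\le n<N,\ g>g_N).
\]
By (F3) and (F2), $\lambda$ is isolated and simple. Since $V$ is bounded, perturbation
theory gives a locally uniform spectral gap and the continuity of $\psi_g$ in $L^2$.
Applying $P_1$ gives \eqref{spgap} and the continuity in $L^\infty$.

Let $f$ be the indicator of the unit ball, so that $\ip{\psi_g}f\ge c$. By
\eqref{spgap} and (F1),
\[
\psi_g(y)\le Ce^{-cs}+Ce^{Cs-|y|^2/(8s)}\qquad(|y|\ge2,\ s\ge1).
\]
Taking $s=a|y|$ with a small constant $a$ proves the upper bound in \eqref{expdecay}.
For the lower bound, use $\psi_g\ge e^{-\lambda s}p_s*(f\psi_g)$ with $s=1+|y|$.
\end{proof}

\section{Removing the $N$-body core}\label{s:core}

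\subsection{Gaussian bounds for the outer potential.}

\begin{lemma}\label{gauge}
Let $0<\bar g<\beta_{L^{N-1}}^2$. There is $\chi\in C_c^\infty(X;[0,1])$, equal to $1$
near the origin, such that $\Vo=(1-\chi)V$ satisfies
\[
\sup_{y\in X}\mathbf E_y\exp\Big(\bar g\int_0^\infty\Vo(Y_s)\,ds\Big)<\infty .
\]
\end{lemma}

\begin{proof}
Fix $g'\in(\bar g,\beta_{L^{N-1}}^2)$, and let $K=m_{N-1}(\sqrt{g'})^2<\infty$. For a
large $L$, put $W=V1_{\{|\cdot|>L\}}$ and
\[
M_T=\sup_y\mathbf E_y\exp\Big(\bar g\int_0^TW(Y_s)\,ds\Big)<\infty .
\]
By the strong Markov property, the supremum may be restricted to $|y|\ge L$.

For such $y$, the identity $\sum_{i<j}|y_i-y_j|^2=N|y|^2$ shows that two components
are at distance at least $LN^{-1/2}$. So the graph joining $i$ and $j$ when
$|y_i-y_j|<LN^{-3/2}$ is disconnected. Split the particles into two nonempty groups
with no edge between them. Let $\zeta$ be the first time that two particles from
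different groups come within distance $r_0$. By transience,
\[
\mathbf P_y(\zeta<\infty)\le N^2(r_0N^{3/2}/L)^{d-2}.
\]
The groups do not interact before $\zeta$. Their independence and \eqref{diag}
therefore give $\mathbf E_y\exp(g'\int_0^\zeta V)\le K$. By H\"older's inequality,
\[
\mathbf E_y\Big[e^{\bar g\int_0^\zeta V};\zeta<\infty\Big]
\le K^{\bar g/g'}\,\mathbf P_y(\zeta<\infty)^{1-\bar g/g'}\le\tfrac12
\]
if $L$ is large. The strong Markov property at $\zeta$ now gives $M_T\le K+M_T/2$.
Thus $M_T\le2K$ for all $T$. Choose $\chi=1$ on $\{|y|\le L\}$.
\end{proof}

Put $\Vi=\chi V$. For $0<g\le\bar g$, let $S_s=S_s^g$ be the semigroup of
$\frac12\Delta+g\Vo$, and let
\[
h_g(y)=\mathbf E_y\exp\Big(g\int_0^\infty\Vo(Y_s)\,ds\Big).
\]
Then $1\le h_g\le C$ and $S_sh_g=h_g$. So $h_g$ is a smooth solution of
$\frac12\Delta h_g+g\Vo h_g=0$. Consequently $h_g^{-1}S_sh_g$ is the semigroup of the
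Dirichlet form $\frac12\int|\nabla f|^2h_g^2$ on $L^2(h_g^2\,dy)$.

We use the following case of the Nash--Davies bound \cite[Theorem 3.25]{CKS}. Let $m$
be smooth on $\R^D$ with $1\le m\le M$, and let $\eta\in(0,1)$. Then the heat kernel
of $\frac12\int|\nabla f|^2m$ on $L^2(m\,dy)$ is at most
$C(D,M,\eta)s^{-D/2}e^{-(1-\eta)|y-z|^2/(2s)}$. Indeed, this form inherits the
Euclidean Nash inequality, and its intrinsic distance is Euclidean. We conclude that,
uniformly in $g\le\bar g$,
\begin{equation}\label{gauss}
p_s(y-z)\le S_s(y,z)\le C_\eta s^{-D/2}e^{-(1-\eta)|y-z|^2/(2s)} .
\end{equation}
We shall also use both forms of Duhamel's formula,
\begin{equation}\label{duh}
P_s=S_s+g\int_0^sS_r\Vi P_{s-r}\,dr=S_s+g\int_0^sP_r\Vi S_{s-r}\,dr .
\end{equation}

\subsection{The ground state at the threshold.}

\begin{lemma}\label{thr}
Assume that $g_N<\beta_{L^{N-1}}^2$, and fix $\bar g$ strictly between these numbers.
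\begin{enumerate}[label=(\roman*)]
\item Uniformly in $g\in(g_N,\bar g]$, for each $\eta\in(0,1)$,
\begin{gather}
\psi_g=g\int_0^\infty e^{-\lambda r}S_r(\Vi\psi_g)\,dr,\label{rep}\\
\psi_g(y)\le C_\eta\|\psi_g\|_\infty(1+|y|)^{2-D}e^{-(1-\eta)\sqrt{2\lambda}|y|}.
\label{decay}
\end{gather}
\item Along some sequence $g\downarrow g_N$, the functions
$\omega_g=\psi_g/\|\psi_g\|_\infty$ converge uniformly to a function $\omega>0$ with
$P^{g_N}_s\omega=\omega$. For $g<g_N$,
\begin{equation}\label{resolv}
(g_N-g)\int_0^\infty P_r^g(V\omega)\,dr\le\omega .
\end{equation}
\item $\beta_{L^N}^2=g_N$.
\item If $D\ge5$, then $0$ is a simple eigenvalue of $\mathbf H^{g_N}$, with
eigenfunction $\psi_*=\omega/\|\omega\|_2$. As $g\downarrow g_N$, we have
$\psi_g\to\psi_*$ in $L^2$ and in $L^\infty$. Both \eqref{rep} and \eqref{decay} hold
at $g=g_N$, the constants $\kappa,\sigma$ are positive and finite, and \eqref{linear}
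holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply the first formula in \eqref{duh} to $\psi_g=e^{-\lambda s}P_s\psi_g$. By
\eqref{gauss}, $\|S_s\psi_g\|_\infty\le Cs^{-D/4}$. Letting $s\to\infty$ gives
\eqref{rep}. For $0<\eta<1/2$ and $a>0$ we have
$\lambda r+(1-2\eta)a^2/(2r)\ge a\sqrt{2\lambda(1-2\eta)}$. Therefore
\[
\int_0^\infty e^{-\lambda r}r^{-D/2}e^{-(1-\eta)a^2/(2r)}\,dr
\le C_\eta a^{2-D}e^{-a\sqrt{2\lambda(1-2\eta)}} .
\]
Since $\Vi$ has compact support, \eqref{rep} and \eqref{gauss} give \eqref{decay} for
large $|y|$, after renaming $\eta$. For bounded $y$ it is trivial.

(ii) The functions $\omega_g$ and $\Delta\omega_g$ are uniformly bounded, hence so is
$\nabla\omega_g$. By \eqref{decay} and the Arzel\`a--Ascoli theorem, a subsequence
converges uniformly to some $\omega\ge0$ with $\|\omega\|_\infty=1$. Passing to the
limit in $P_s^g\omega_g=e^{\lambda s}\omega_g$ gives $P^{g_N}_s\omega=\omega$, and so
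$\omega>0$. For $g<g_N$, Duhamel's formula gives
\[
\omega=P^g_s\omega+(g_N-g)\int_0^sP^g_r(V\omega)\,dr,
\]
which implies \eqref{resolv}.

(iii) Let $g<g_N$. We have $S_s1\le C$ and $\Vi\le CV\omega$. By the second formula in
\eqref{duh} and by \eqref{resolv}, $P_T^g1\le C+C/(g_N-g)$ for all $T$. Thus
$\beta_{L^N}^2\ge g_N$. Lemma~\ref{super} gives the reverse inequality.

(iv) If $D\ge5$, then $(1+|y|)^{2-D}\in L^2$. So the convergence in (ii) also holds in
$L^2$, and $\omega$ is an eigenfunction. By (F2), all subsequential limits coincide.
This proves $\psi_g\to\psi_*$. The proof of (i) applies to $\psi_*$ without change.

The support of $V$ lies within a bounded distance of finitely many subspaces of
dimension $D-d$. Since $D-d<D-2$,
\begin{equation}\label{Vint}
\int_XV(y)(1+|y|)^{2-D}\,dy<\infty .
\end{equation}
Hence $\sigma<\infty$, and the other assertions on $\kappa,\sigma$ are clear. Finally,
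the two eigenvalue equations give
$\lambda\ip{\psi_g}{\psi_*}=(g-g_N)\ip{\psi_g}{V\psi_*}$, which proves \eqref{linear}.
\end{proof}

\section{Proof of Theorem \ref{order}}\label{s:order}

\paragraph{Step 1: Three particles bind before two.}
The hypothesis of Lemma~\ref{thr} holds for $N=2$. In the coordinate
$a=y_1-y_2\in\R^d$, the two-body operator is $\Delta+gR$. For $g>g_2$, its ground state
$\omega_g=g(\lambda_2-\Delta)^{-1}(R\omega_g)$ is a Schwartz function, and it is even
by simplicity. Since $\widehat R\ge0$, replacing $\widehat f$ by $|\widehat f|$ does
not decrease the quadratic form of $\Delta+gR$. By simplicity again,
$\widehat{\omega_g}\ge0$. Hence $w=\omega_g^2$ satisfies $\widehat w\ge0$.

On $X_3$ consider
\[
\Psi(y)=\omega_g(y_1-y_2)\,\omega_g(y_1-y_3)\,\omega_g(y_2-y_3).
\]
The product rule gives
\[
\mathbf H^g\Psi=3\lambda_2\Psi+\Psi\sum_{i=1}^3
\nabla\log\omega_g(y_i-y_j)\cdot\nabla\log\omega_g(y_i-y_k),
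\]
where $\{i,j,k\}=\{1,2,3\}$ and $j<k$. Use the coordinates $a=y_1-y_2$, $b=y_1-y_3$ and
the measure $da\,db$, which is a multiple of Lebesgue measure on $X_3$. Then
\begin{align*}
\ip\Psi{\mathbf H^g\Psi}&\ge\frac34\iint w(a-b)\,\nabla w(a)\cdot\nabla w(b)\,da\,db
=\frac3{4(2\pi)^d}\int|q|^2\,\widehat w(q)^3\,dq,\\
\ip\Psi{V\Psi}&=3\int Rw\,(w*w)\le3\|R\|_1\|w\|_2^2 .
\end{align*}
By \eqref{decay}, $w\le C(1+|a|)^{4-2d}$ for $g$ near $g_2$. This bound is square
integrable because $d\ge3$. So, along the sequence in Lemma~\ref{thr}(ii),
$w\to\omega^2\ne0$ in $L^2$. Along a further subsequence, $\widehat w$ converges almost
everywhere to a nonzero nonnegative function. By Fatou's lemma,
$\ip\Psi{\mathbf H^g\Psi}\ge c\ip\Psi{V\Psi}$ eventually, with $c>0$ independent of
$g$. By \eqref{var}, this means $g_3\le g-c$. Letting $g\downarrow g_2$ gives
$g_3<g_2$.

\paragraph{Step 2: Copying a particle.}
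For a probability density $F$ on $\R^{nd}$, let $I(F)=4\int|\nabla\sqrt F|^2$ be its
Fisher information. By \eqref{var},
\begin{equation}\label{fisher}
I(F)\ge8g_n\int V_nF .
\end{equation}
Let $\mathcal F_N$ be the class of smooth, strictly positive, permutation symmetric
densities on $\R^{Nd}$ that equal a multiple of the standard Gaussian density outside a
compact set. With $\mathsf r(F)=\int R(x_1-x_2)F$, we have
\begin{equation}\label{var2}
g_N=\inf_{F\in\mathcal F_N}\frac{I(F)}{4N(N-1)\,\mathsf r(F)} .
\end{equation}
To see this, take a near minimizer $f\in C_c^\infty$ in \eqref{var}, symmetrize $f^2$,
add a small multiple of the Gaussian density, normalize, and use the convexity of $I$.

Let $N\ge3$ and $F\in\mathcal F_N$. Write
$F(\mathbf x,z)=F'(\mathbf x)\rho_{\mathbf x}(z)$, where $F'$ is the marginal density
of $\mathbf x=(x_1,\dots,x_{N-1})$. Define a density for $N+1$ particles by
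\[
F^+(\mathbf x,z,z')=F'(\mathbf x)\rho_{\mathbf x}(z)\rho_{\mathbf x}(z').
\]
Expand $|\nabla\log F|^2$ and $|\nabla\log F^+|^2$. The cross terms integrate to zero,
because $\int\nabla_{\mathbf x}\rho_{\mathbf x}(z)\,dz=0$. With
$J=\int F\,|\nabla_{\mathbf x,z}\log\rho_{\mathbf x}(z)|^2$ we obtain
\[
I(F)=I(F')+J,\qquad I(F^+)=I(F')+2J .
\]
Thus $I(F^+)+I(F')=2I(F)$.

Under $F^+$, every pair except $(z,z')$ contributes $\mathsf r(F)$ to the potential.
There are $(N+2)(N-1)/2$ such pairs, and the remaining pair contributes a nonnegative
amount. Applying \eqref{fisher} to $F^+$ and $F'$ gives
\[
4(N-1)\big[(N+2)g_{N+1}+(N-2)g_{N-1}\big]\mathsf r(F)\le2I(F).
\]
By \eqref{var2},
\begin{equation}\label{rec2}
(N+2)g_{N+1}+(N-2)g_{N-1}\le2Ng_N .
\end{equation}
Equivalently, $(N+2)(g_N-g_{N+1})\ge(N-2)(g_{N-1}-g_N)$. Together with Step 1, this
shows that $(g_N)$ decreases strictly.

\paragraph{Step 3: Identification of the thresholds.}
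Lemma~\ref{thr}(iii) gives $\beta_{L^2}^2=g_2$. If $\beta_{L^{N-1}}^2=g_{N-1}$, then
$g_N<\beta_{L^{N-1}}^2$ by Step 2, so the same lemma gives $\beta_{L^N}^2=g_N$. This
proves \eqref{strict} and \eqref{rec}. It also shows that Lemma~\ref{thr} applies to
every $N$.

\paragraph{Step 4: The Hartree constant.}
In this step and the next, constants do not depend on $N$. Testing \eqref{var} with
$f^{\otimes N}$ gives $(N-1)g_N\le\alpha^2$. In particular $\alpha^2\ge g_2>0$, and
clearly $\alpha<\infty$.

For the lower bound, let $F\in\mathcal F_N$ and keep the notation of Step 2. The form
$\ip\mu\nu_R=\iint R(x-x')\mu(dx)\nu(dx')$ is positive semidefinite. For fixed
$\mathbf x$, put $\rho=\rho_{\mathbf x}$ and
\[
\mu=\frac1{N-1}\sum_{i<N}\delta_{x_i},\qquad
\mathcal K=\int|\nabla_z\sqrt\rho\,|^2,\qquad
a=\ip\mu\mu_R=\frac{R(0)}{N-1}+a' .
\]
Here $a'\ge0$ collects the off-diagonal terms. Under $F'$, the means of $\mathcal K$,
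$\ip\rho\mu_R$ and $a'$ are $I(F)/(4N)$, $\mathsf r(F)$ and
$\frac{N-2}{N-1}\mathsf r(F)$, respectively.

By Cauchy--Schwarz, $\|R*\mu\|_\infty\le\sqrt{R(0)a}$, while $\|R*\mu\|_1=\|R\|_1$.
The Sobolev inequality therefore gives
\[
\ip\rho\mu_R\le C\|R*\mu\|_{d/2}\,\mathcal K\le Ca^{(d-2)/(2d)}\,\mathcal K .
\]
So there is a constant $a_0>0$ such that $\mathcal K\ge2\alpha^2\ip\rho\mu_R$ when
$a\le a_0$. When $a>a_0$ and $N$ is large, we have $a'\geq a_0/2$, and hence
$a\le(1+C/N)a'$. In that case we use
\[
\mathcal K\ge\alpha^2\ip\rho\rho_R\ge\alpha^2\big(2\ip\rho\mu_R-a\big).
\]
In both cases, $\mathcal K\ge\alpha^2(2\ip\rho\mu_R-(1+C/N)a')$. Taking means gives
$I(F)/(4N)\ge\alpha^2(1-C/N)\mathsf r(F)$. By \eqref{var2} and the upper bound,
\begin{equation}\label{bN}
b_N:=N(N-1)g_N=\alpha^2N+O(1).
\end{equation}
This is the first statement in \eqref{gap}.

\paragraph{Step 5: The gaps.}
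Let $\delta_N=b_{N+1}-b_N$. Multiplying \eqref{rec2} by $N-1$ gives
$\delta_N-\delta_{N-1}\le2g_{N+1}\le C/N$. Put $m=\lfloor\sqrt N\rfloor$. For large $N$
and $1\le j\le m$,
\[
\delta_{N+j}-Cm/N\le\delta_N\le\delta_{N-j}+Cm/N .
\]
Averaging over $j$ and using \eqref{bN} gives $\delta_N=\alpha^2+O(N^{-1/2})$. Hence
\[
g_N-g_{N+1}=\frac{2b_N-(N-1)\delta_N}{N^3-N}=\frac{\alpha^2}{N^2}+O(N^{-5/2}).
\]
This completes the proof of Theorem~\ref{order}.\qed

\section{Proofs of Theorem \ref{main} and the corollaries}\label{s:asym}

From now on $N\ge3$, $T=t\eps^{-2}$, $y=\xo/\eps$ and $g\to g_0=\beta_0^2$. Limits are
taken along sequences $\eps\to0$, and we pass to subsequences when convenient.

\subsection{Reduction to the relative motion.}
The center of mass of $\vec B$ is independent of the relative motion, and has variance
$s/N$ per coordinate at time $s$. Define a bounded continuous function on $X$ by
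\[
\Phi(z)=\int_{\R^d}G_{t/N}(\bar x-a)\prod_{i=1}^NU_0(a+z_i)\,da,\qquad
\Phi_\eps(z)=\Phi(\eps z).
\]
Then \eqref{FK} and the same independence give
\begin{equation}\label{reduce}
\cQ=P_T\Phi_\eps(y),\qquad p_t*\Phi(\xo)=\prod_iu_t(x_i),\qquad
p_{t-s}*\Phi(0)=\Theta(s).
\end{equation}
In particular, $\Theta$ is continuous and strictly positive on $[0,t]$, and
$\Theta(t)=\Phi(0)$.

\begin{lemma}\label{dec}
Let $Y$ start at $0$, and let $\Gamma_\eps\to\Gamma$ in $L^1$ be functionals of $Y$.
If $z_\eps\to z$ in $X$, $\tau\to\infty$ and $\eps^2\tau\to\tau_0\in[0,\infty)$, then
\[
\mathbf E[\Gamma_\eps\Phi(z_\eps+\eps Y_\tau)]\to
\mathbf E[\Gamma]\;p_{\tau_0}*\Phi(z).
\]
\end{lemma}

\begin{proof}
By approximation in $L^1$, we may assume that $\Gamma_\eps=\Gamma$ depends only on
$(Y_s)_{s\le K}$ for a fixed $K$. Given this part of the path, the expectation of the
second factor is $p_{\eps^2(\tau-K)}*\Phi(z_\eps+\eps Y_K)$. This converges boundedly
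to $p_{\tau_0}*\Phi(z)$.
\end{proof}

\subsection{Proofs of parts (i) and (iii).}
Let $g_0<g_N$, and put $\Gamma_\eps=\exp(g\int_0^TV(y+Y_s)\,ds)$. By \eqref{diag} and
Theorem~\ref{order}, $\Gamma_\eps$ is bounded in $L^p$ for some $p>1$. By transience,
with probability tending to one, no pair with $x_i\ne x_j$ ever comes within a given
fixed distance. So $\Gamma_\eps$ converges in probability, and thus in $L^1$, to
\[
\Gamma=\exp\Big(g_0\sum_{i<j:\,x_i=x_j}\int_0^\infty R(Y^i_s-Y^j_s)\,ds\Big).
\]
Since $\mathbf E\Gamma=\prod_jm_{n_j}(\beta_0)$, Lemma~\ref{dec} and \eqref{reduce}
prove (i).

Let $g_0>g_N$. By \eqref{trunc}, \eqref{spgap} and \eqref{expdecay},
\begin{equation}\label{superQ}
e^{-\lambda T}\cQ=\psi_g(y)\ip{\psi_g}{\Phi_\eps}+O(T^De^{-cT}).
\end{equation}
By \eqref{expdecay}, $\psi_g(y)\ge ce^{-C\sqrt T}$ and
$\ip{\psi_g}{\Phi_\eps}\sim\|\psi_g\|_1\Phi(0)$. The error term is therefore
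negligible, which proves (iii).

\subsection{Proof of part (ii).}
Here $g\to g_N$. Fix $\bar g\in(g_N,g_{N-1})$ and use the decomposition of
Section~\ref{s:core}. Let $(\ell,\psi)$ be as in the theorem. Then $\ell\to0$, and
$\psi\to\psi_*$ in $L^2$ and in $L^\infty$. Moreover
\begin{equation}\label{sub}
P_s\psi=e^{\ell s}\psi\quad\text{if }g\ge g_N,\qquad
P_s\psi\le\psi\quad\text{if }g<g_N .
\end{equation}
The following lemma replaces the spectral gap.

\begin{lemma}\label{mix}
Let $g\to g_N$, $r\to\infty$ and $f\to f_0$ in $L^2(X)$. Suppose either that
$g\ge g_N$, or that $g<g_N$ and $\ell r$ stays bounded. Then
$e^{-\ell r}P^g_rf\to\ip{\psi_*}{f_0}\psi_*$ uniformly on $X$.
\end{lemma}

\begin{proof}
By (F1), it suffices to prove convergence in $L^2$ at time $r-1$ and then apply
$P_1^g$. We rename $r-1$ as $r$. Write $P^*=P^{g_N}$, and let $\Pi$ be the orthogonal
projection onto $\psi_*$. By the spectral theorem, $P^*_s\to\Pi$ strongly as
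$s\to\infty$.

If $g\ge g_N$, then $e^{-\ell s}P_s^g$ is a contraction of $L^2$ fixing $\psi$. For
fixed $K$ and $r\ge K$,
\[
\|e^{-\ell r}P^g_rf-\ip\psi f\psi\|_2\le\|e^{-\ell K}P^g_Kf-\ip\psi f\psi\|_2
\longrightarrow\|P^*_Kf_0-\Pi f_0\|_2 .
\]
The last quantity tends to zero as $K\to\infty$.

If $g<g_N$, we may assume that $(g_N-g)r\to\theta<\infty$. The Dyson series is
\[
P^g_rf=\sum_{n\ge0}\big((g-g_N)r\big)^n\int_{0<s_1<\dots<s_n<1}
P^*_{rs_1}VP^*_{r(s_2-s_1)}V\cdots VP^*_{r(1-s_n)}f\,ds .
\]
Its $n$-th term has norm at most $C^{n+1}/n!$. Since $\Pi V\Pi=\kappa\Pi$, dominated
convergence shows that this term tends to $(-\kappa\theta)^n\Pi f_0/n!$. Hence
$P^g_rf\to e^{-\kappa\theta}\Pi f_0$. Finally, $\ell r\to-\kappa\theta$.
\end{proof}

\paragraph{Step 1: Decomposition.}
By \eqref{duh} and \eqref{reduce},
\[
\cQ=S_T\Phi_\eps(y)+\cR,\qquad \cR=g\int_0^TP_sv_s(y)\,ds,\qquad
v_s=\Vi S_{T-s}\Phi_\eps .
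\]
The first term is bounded. If $\xo\ne0$, it tends to $\cM(\beta_0)>0$. This follows as
in the proof of (i), with Lemma~\ref{gauge} giving the $L^p$ bound. Indeed, with
probability tending to one, $y+Y$ never meets the support of $\chi$.

Since $\Theta\asymp1$, we have
\[
\cB=\sigma\psi(y)\int_0^Te^{\ell s}\Theta(\eps^2s)\,ds\asymp\psi(y)\Lambda,\qquad
\Lambda:=\int_0^Te^{\ell s}\,ds\to\infty .
\]
In particular $\cB\to\infty$ if $\xo=0$. So it is enough to prove
\begin{equation}\label{goal}
\cR-\cB=o(1+\cB).
\end{equation}

Note that $0\le v_s\le C\Vi\le C\psi$. Suppose that $T-s\to\infty$ and
$\eps^2s\to s_0\in[0,t]$. Lemmas~\ref{gauge} and~\ref{dec} give
$S_{T-s}\Phi_\eps(z)\to h(z)\Theta(s_0)$ for each fixed $z$, where $h=h_{g_N}$. Hence
\begin{equation}\label{vlim}
v_s\to v:=\Theta(s_0)\Vi h\quad\text{in }L^2,\qquad\text{and}\qquad
g_N\ip{\psi_*}v=\sigma\Theta(s_0).
\end{equation}
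To check the last identity, write $h=1+g_N\int_0^\infty S^{g_N}_r\Vo\,dr$. The symmetry
of $S_r$ and \eqref{rep} then give
$\ip{\Vi\psi_*}h=\ip{\Vi\psi_*}1+\ip{\psi_*}{\Vo}=\int V\psi_*$.

\paragraph{Step 2: $\xo\ne0$ and $\ell T$ is bounded above.}
By \eqref{sub} and \eqref{decay}, both $\cR$ and $\cB$ are at most
$CT\psi(y)\le C\eps^{D-4}$. This tends to zero, so \eqref{goal} holds.

\paragraph{Step 3: $g\ge g_N$, and either $\xo=0$ or $\ell T\to\infty$.}
Put $q(s)=e^{-\ell s}P_sv_s(y)/\psi(y)$, which is bounded by \eqref{sub}. We claim that
\begin{equation}\label{qlim}
q(s)\to\ip{\psi_*}v\qquad\text{if $T-s\to\infty$ and $\eps^2s\to s_0\in(0,t]$}.
\end{equation}
For $\xo=0$ this follows from Lemma~\ref{mix} and \eqref{vlim}. Otherwise
$\ell s\to\infty$, and we compare two formulas given by \eqref{duh} and \eqref{rep}:
\begin{align*}
e^{-\ell s}P_sv_s(y)&=e^{-\ell s}S_sv_s(y)
+g\int_0^se^{-\ell r}S_r\big(\Vi\,e^{-\ell(s-r)}P_{s-r}v_s\big)(y)\,dr,\\
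\psi(y)&=g\int_0^\infty e^{-\ell r}S_r(\Vi\psi)(y)\,dr .
\end{align*}
By Lemma~\ref{mix}, uniformly for $r\le s/2$,
\[
e^{-\ell(s-r)}P_{s-r}v_s=\big(\ip{\psi_*}v+o(1)\big)\psi\quad
\text{on the support of }\Vi .
\]
By \eqref{gauss} and \eqref{sub}, the term $e^{-\ell s}S_sv_s(y)$ and the parts
$r>s/2$ of both integrals are $O(e^{-\ell s/2}s^{1-D/2})$. On the other hand,
$|y|^2=O(s)$. The range $s/8\le r\le s/4$ and the lower bound in \eqref{gauss} thus
give
\[
\psi(y)\ge ce^{-\ell s/4}s^{1-D/2}.
\]
So these error terms are $o(\psi(y))$, and \eqref{qlim} follows.

Now let $\pi(ds)=\Lambda^{-1}e^{\ell s}ds$, a probability measure on $[0,T]$. Then
\[
\frac{\cR-\cB}{\psi(y)\Lambda}=\int_0^T\big(gq(s)-\sigma\Theta(\eps^2s)\big)\,\pi(ds).
\]
Since $\ell\ge0$, we have $\pi([0,\eta T])\le\eta$ for $\eta\in(0,1)$. Since
$\ell\to0$ and $T\to\infty$, we have $\pi([T-K,T])\to0$ if $K\to\infty$ slowly enough.
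The integrand is bounded. By \eqref{qlim} and \eqref{vlim}, it tends to zero uniformly
on $[\eta T,T-K]$. As $\eta$ is arbitrary, \eqref{goal} follows.

\paragraph{Step 4: $g<g_N$ and $\xo=0$.}
Put $\delta=g_N-g$, so that $\cB\asymp\Lambda\asymp\min(T,1/\delta)$. Fix $K\ge1$. The
function
\[
s\mapsto gP_sv_s(0)-\sigma\psi_*(0)e^{\ell s}\Theta(\eps^2s)
\]
is bounded on $[0,T]$. By Lemma~\ref{mix} and \eqref{vlim}, it tends to zero whenever
$s\le K/\delta$, $s\to\infty$ and $T-s\to\infty$. So its integral over
$[0,\min(T,K/\delta)]$ is $o(\Lambda)$.

If $T>K/\delta$, then $\Lambda\asymp1/\delta$. Using $v_s\le CV\psi_*$, then
\eqref{resolv}, and then Lemma~\ref{mix}, we get
\[
\int_{K/\delta}^TP_sv_s(0)\,ds\le C\int_{K/\delta}^\infty P_s(V\psi_*)(0)\,ds
\le\frac C\delta P_{K/\delta}\psi_*(0)\le C\Lambda\big(e^{-\kappa K}+o(1)\big).
\]
The corresponding part of $\cB$ is at most $C\Lambda e^{-\kappa K}$. Letting
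$K\to\infty$ proves \eqref{goal}.

Every sequence has a subsequence covered by Step 2, 3 or 4. This proves (ii).

\subsection{Proof of part (iv).}
Put $k=\sqrt{2\lambda}$, and choose $\bar g\in(g_0,g_{N-1})$. The argument for
\eqref{rep}, with the heat semigroup in place of $S$, gives
\begin{equation}\label{free}
\frac{\psi_g(y)}{\cG^\lambda(y)}=g\int_X\frac{\cG^\lambda(y-z)}{\cG^\lambda(y)}
V(z)\psi_g(z)\,dz .
\end{equation}
The Bessel function formula for the Yukawa potential shows that
\begin{equation}\label{yuk}
\cG^\lambda(z)=|z|^{2-D}e^{-k|z|}\,\mathfrak p(k|z|),\qquad
\mathfrak p(s)\sim(2\pi)^{-\frac{D-1}2}s^{\frac{D-3}2}\quad(s\to\infty),
\end{equation}
where $\mathfrak p$ is positive and continuous on $[0,\infty)$. For fixed $z$, the
ratio in \eqref{free} therefore tends to $e^{k_0\mathbf e\cdot z}$, where
$k_0=\lim k$.

The vector $\mathbf e$ lies in none of the subspaces $\{z_i=z_j\}$. So there is
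$\eta\in(0,1)$ such that, for small $\eps$ and all $z$ in the support of $V$,
\[
|y-z|\ge\eta|y|,\qquad \mathbf e\cdot z\le(1-\eta)|z|+C .
\]
The function $r\mapsto r^{2-D}(1+kr)^{(D-3)/2}$ is decreasing, and
$|y-z|\ge|y|-\mathbf e\cdot z$. By \eqref{yuk}, the ratio in \eqref{free} is thus at
most $Ce^{(1-\eta)k|z|}$ on the support of $V$. By (F1), $\|\psi_g\|_\infty\le C$. Hence
\eqref{decay} bounds the integrand by $CV(z)(1+|z|)^{2-D}$, which is integrable by
\eqref{Vint}. Dominated convergence proves (iv), and completes the proof of
Theorem~\ref{main}.\qed

\subsection{Proofs of the corollaries.}

\begin{proof}[Proof of Corollary \ref{fixed}]
The pointwise statement in (i) follows from Theorem~\ref{main}(i) and (ii), since
$\cB=O(\eps^{D-4})$ at $\beta=\beta_{L^N}$. Monotonicity in $\beta$ and Steps 1 and 2
above give, for $\beta\le\beta_{L^N}$,
\[
\cQ\le C+C\eps^{D-4}|\xo|^{2-D},
\]
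with $C$ independent of $\vec x$. Dominated convergence gives the convergence in
$L^1_{\rm loc}$.

The estimate \eqref{superQ} and the convergence
$\ip{\psi_g}{\Phi_\eps}\to\|\psi_g\|_1G_{t/N}(U_0^N)(\bar x)$ are locally uniform in
$\vec x$. Together with \eqref{expdecay}, they give the first statement in (ii). For
the second, integrate \eqref{superQ} using $d\vec x=N^{d/2}\eps^D\,d\bar x\,dy$. Part
(iii) follows from Theorem~\ref{main}(iii), (iv) and \eqref{yuk}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{window}]
In (i) we have $\ell/\eps^2\to\kappa\theta$ by \eqref{linear}, so
Theorem~\ref{main}(ii) applies directly.

For (ii), first take $g=g_N+\theta'\eps^2\log\frac1\eps$ with $0<\theta'<\infty$. Then
$\lambda\sim\kappa\theta'\eps^2\log\frac1\eps$. By Theorem~\ref{main}(iv) and
\eqref{yuk}, $\psi_g(y)=\eps^{D-2+o(1)}$. Hence
\[
\cB=\eps^{D-4-\kappa\theta't+o(1)} .
\]
So $\cQ\to\prod_iu_t(x_i)$ if $\kappa\theta't<D-4$, and $\cQ\to\infty$ if
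$\kappa\theta't>D-4$. By \eqref{FK}, $\cQ$ is nondecreasing in $\beta$ and is at least
$\prod_iu_t(x_i)$. The general case follows by comparison with a suitable
$\theta'>\theta$ when $t<t_*$, and with a suitable $\theta'<\theta$ when $t>t_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{polymer}]
Apply Theorem~\ref{main} with $U_0\equiv1$, $t=1$ and $\vec x=\vec0$, so that
$\Theta\equiv1$. This gives the first two statements. Given a sequence
$\beta\uparrow\beta_{L^N}$, choose $T$ so large that $\E[\cZ_T^N]\sim m_N(\beta)$ and
$\ell T\to-\infty$. Then Theorem~\ref{main}(ii) gives
$m_N(\beta)\sim\sigma\psi_*(0)/|\ell|$. Finally, if
$\beta_{L^{n+1}}\le\beta<\beta_{L^n}$, then $n\le\gamma^*(\beta)\le n+2$ by
\eqref{strict}, while $\alpha^2/\beta^2=n+O(1)$ by \eqref{gap}.
\end{proof}

\end{document}
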